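\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\def\calC{\mathcal{C}}
\def\calF{\mathcal{F}}
\def\calJ{\mathcal{J}}
\def\Z{\mathbb Z}
\def\ep{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Paralyzing obstacles stop random spatial growth\\
at every positive density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a model introduced by van den Berg, Peres, Sidoravicius and Vares, the
vertices of a graph start out green, red or white. Green clusters grow and
merge, and a cluster that meets a red vertex turns red all at once. These
authors showed that the dynamics exists, and that green clusters have an
exponential tail, when white vertices are sufficiently rare. They conjectured
that any positive density of red is enough. We prove this conjecture on every
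graph of bounded degree. We also show that the evolution is pathwise unique,
that the whole history of a vertex is determined by a set whose volume has an
exponential tail, and that the volume paralyzed by a single red vertex has an
exponential tail. No symmetry or growth condition on the graph is needed.
\end{abstract}

\noindent{\it MSC:} primary 60K35, secondary 60K37, 82B43.

\noindent{\it Key words and phrases:} Growth process, percolation,
first-passage percolation, paralyzing obstacles.

\section{Introduction}

\subsection{The model and the problems}

Let $G=(V,E)$ be a graph with degrees at most $\Delta$. Colour its vertices
independently white, red or green, with probabilities $p_w$, $p_r$ and $p_g$.
All edges start closed. An edge opens at rate $1$ for as long as one of its
end-vertices is green, and never closes again. When an edge opens between a
green and a white vertex, the white vertex turns green. When an edge opens
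between a green and a red vertex, the whole open cluster of the green vertex
turns red; it is {\it paralyzed}.

Write $C_g(v,t)$ for the open cluster of $v$ at time $t$ if $v$ is then green,
and let $C_g(v,t)$ be empty otherwise. Put $C_g(v)=\bigcup_t C_g(v,t)$. For an
initially red vertex $w$, let $D(w)$ be the set of vertices that are paralyzed
by becoming connected to $w$. The model is due to van den Berg, Peres,
Sidoravicius and Vares \cite{BPSV}, who raised three problems for infinite $G$.

\begin{itemize}
\item[\bf 1.] Is the process well defined? Arbitrarily large clusters can
change colour in an instant, so the usual constructions of particle systems do
not apply. The same difficulty appears in Aldous' frozen percolation \cite{A}
and in the forest-fire model, for which D\"urre proved existence \cite{D1} and,
at large ignition rates, uniqueness \cite{D2}.
\item[\bf 2.] Is $C_g(v)$ finite, with an exponential tail?
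\item[\bf 3.] Is $D(w)$ finite, with an exponential tail?
\end{itemize}

Theorem 1.1 of \cite{BPSV} gives positive answers under the condition
\begin{equation}\label{old}
(\Delta-1)\,\chi(p_w)<p_r ,
\end{equation}
where $\chi(p)$ is the supremum over $v$ of the expected size of the cluster of
$v$ in site percolation with parameter $p$. Its answer to Problem 3 is
restricted to Cayley graphs for the diameter, and to $\Z^d$ for the volume.
Condition \eqref{old} forces $p_w<p_r/(\Delta-1)$, and the proof explores whole
white clusters, which must therefore be finite. The authors conjectured that
Problems 1 and 2 have positive answers whenever $p_r>0$. Their results on
invasion percolation have since been sharpened \cite{BJV,DSV}, but we know of
no weakening of \eqref{old}.

Subsection 1.2 states our result, and Subsections 1.3 and 1.4 collect
definitions and elementary tools. Section 2 controls the process on bounded
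time intervals. Section 3 shows, by a different argument, that after a large
fixed time all growth is confined to small islands. The two estimates are
combined in Section 4.

\subsection{Statement of the main result}

As in \cite{BPSV}, we give the edges independent variables $\tau_e$,
independent of the colours, and let $e$ open when it has had a green end-vertex
for a total time $\tau_e$. The model above corresponds to exponential $\tau_e$.
We allow any continuous distribution function $F$ with $F(0)=0$ and $F(u)<1$
for all $u$. Let $\calC(v)$ be the cluster of $v$ in the graph of all edges
that ever open. The terms {\it evolution}, {\it history} and {\it determines}
are made precise in Subsection 1.3.

\begin{thm}\label{main}
Let $G$ be an infinite connected graph with degrees at most $\Delta$, and let
$p_r>0$. There are $C<\infty$ and $\alpha>0$, depending only on $\Delta$, $p_r$
and $F$, such that the following hold.
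\begin{itemize}
\item[(a)] Almost surely the initial colours and the $\tau_e$ admit exactly one
evolution on $G$. Along any exhaustion of $G$ by finite induced subgraphs, the
history of each vertex is eventually equal to its history in this evolution.
Each red cluster contains exactly one initially red vertex, and each green
vertex is paralyzed in finite time.
\item[(b)] For all $v$ and $n$,
\[
P(|\calC(v)|\ge n)\le Ce^{-\alpha n}.
\]
In particular $|C_g(v)|$ and $|D(w)|$ have exponential tails, since
$C_g(v)\subset\calC(v)$ and $D(w)\subset\calC(w)$.
\item[(c)] For all $v$ and $n$, outside an event of probability at most
$Ce^{-\alpha n}$, some connected set of at most $n$ vertices determines $v$.
\end{itemize}
\end{thm}

\noindent{\bf Remarks.}
(i) The theorem gives all four conclusions of \cite[Theorem 1.1]{BPSV} without
\eqref{old}. The bound on $|D(w)|$ for general graphs goes beyond that theorem
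even when $p_w=0$.

(ii) The exponential order cannot be improved when $p_g>0$. Fix a connected set
of $n$ vertices containing $v$. With probability at least $(2^{-\Delta}p_g)^n$
it is initially green, its inner edges have $\tau_e$ below a median of $F$, and
the edges leaving it have $\tau_e$ above that median. Then $|C_g(v)|\ge n$.

\subsection{Evolutions and determining sets}

An edge {\it touches} a vertex set $W$ if it has an end-vertex in $W$. It is
{\it inside} $W$ if it has two, and it {\it leaves} $W$ if it has exactly one.
We write $\partial W$ for the set of vertices outside $W$ with a neighbour in
$W$, and $\overline W=W\cup\partial W$. The {\it passage time} of a path is the
sum of its $\tau_e$, and $d_\tau$ is the resulting distance.

A {\it system} is a locally finite graph with initial colours and numbers
$\tau_e\in(0,\infty)$. The current colours can be read off from the set of open
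edges. A vertex is red if its open cluster contains an initially red vertex. It
is white if it is initially white and touches no open edge. Otherwise it is
green. An {\it evolution} of the system is a family of functions
$t\mapsto\ell_t(e)$ such that, if $e$ is declared open at time $t$ when
$\ell_t(e)\ge\tau_e$, then
\[
\ell_t(e)=\mathrm{Leb}\{u\in[0,t]: e\text{ has a green end-vertex at time }u\}.
\]
A finite system has exactly one evolution, found by passing from one opening to
the next. The {\it history} of $v$ consists of its colour and the values
$\ell_t(e)$ of its edges, for all $t\ge0$. We write $g(v)$ for the first time at
which $v$ is not white. If $v$ is green at time $t$, it is green throughout
$[g(v),t]$.

Two systems {\it agree on} $H$ if the vertices of $H$ have the same initial
colours and the same incident edges in both, with the same values $\tau_e$. A
finite set $H\ni v$ {\it determines} $v$ if $v$ has the same history in all
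evolutions of all systems that agree with the given one on $H$. This is a
relaxation of the autonomous regions of \cite{BPSV}, in which the evolution of
every vertex of $H$ has to be fixed.

\begin{lem}\label{det}
The following hold in every evolution.
\begin{itemize}
\item[(i)] Let $B$ be finite and $0\le s\le t$. Suppose that each edge leaving
$B$ is either closed at time $t$, or open with red end-vertices at time $s$.
Then, during $[s,t]$, the colours in $B$ and the values $\ell_u(e)$ inside $B$
are functions of their values at time $s$ and of the $\tau_e$ inside $B$.
\item[(ii)] If $x$ is green at time $t$, so is the end of every path from $x$
of passage time at most $t-g(x)$.
\item[(iii)] If $x$ is initially white and is green at time $t$, it has a
neighbour $x'$ that is green at time $t$ and satisfies $g(x)=g(x')+\tau_{xx'}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) At time $u\in[s,t]$, a vertex of $B$ is red exactly when open edges inside
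$B$ join it to a vertex that was red at time $s$. It is white exactly when it
was white at time $s$ and touches no open edge inside $B$. So we can again pass
from one opening inside $B$ to the next.

(ii) If $\tau_{xy}\le t-g(x)$, the edge $xy$ is open at time $g(x)+\tau_{xy}$.
Hence $y$ is green at time $t$ and $g(y)\le g(x)+\tau_{xy}$. Now iterate.

(iii) Take an edge $xx'$ that opens at time $g(x)$. Then $x'$ is green
throughout $[g(x'),t]$, and $x$ is white before $g(x)$. So
$\tau_{xx'}=\ell_{g(x)}(xx')=g(x)-g(x')$.
\end{proof}

{\it From now until Subsection 4.2, the graph carrying the random system is
finite, with degrees at most $\Delta$. Constants do not depend on this graph.}

Almost surely no two edges open simultaneously. Indeed, if $e$ and $f$ do, then
$\tau_e$ equals the value of $\ell_u(e)$ at the time $u$ when $f$ opens in the
process where $e$ is kept closed, and this value is independent of $\tau_e$. An
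edge has a green end-vertex just before it opens. Hence, almost surely, no open
cluster ever contains two initially red vertices.

Call a vertex {\it blank} at time $s\ge0$ if it is not initially green and
touches no open edge at time $s$. Let $\calF_s$ be generated by the set of
initially green vertices, the edges open at time $s$ with their opening times,
and the initial colours of their end-vertices. Up to time $s$, the process is
the one run on the graph of these open edges alone, in which the blank vertices
are isolated. So $\ell_s$ is $\calF_s$-measurable, and all that is known about
the remaining variables is that blank vertices are not green and that
$\tau_e>\ell_s(e)$ for closed $e$. This gives the following Markov property.

\begin{itemize}
\item[(M)] Given $\calF_s$, the initial colours of the blank vertices and the
$\tau_e$ of the closed edges are all independent. Each blank vertex is red with
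probability at least $p_r$. Each such $\tau_e$ has law $F$ conditioned on
exceeding $\ell_s(e)$.
\end{itemize}

For $s<0$ we let $\calF_s$ be trivial, put $\ell_s=0$, and call all edges
closed and all vertices blank. Then (M) remains true.

\subsection{Tame enlargements}

We use the classical way of counting connected sets through percolation (see
\cite{K}). For $\beta\in(0,1)$,
\begin{equation}\label{count}
\sum_{W\ni v,\ W\text{ connected}}(1-\beta)^{|W|}\beta^{|\partial W|}\le1,
\end{equation}
because the summand is the probability that $W$ is the cluster of $v$ in site
percolation with parameter $1-\beta$. Taking $\beta=1/2$, at most $\kappa^n$
connected sets of size $n$ contain $v$, where $\kappa=2^{\Delta+1}$.

\begin{lem}\label{extreme}
For every $\ep>0$ there is $\gamma=\gamma(\ep)\in(0,1)$ such that, for all $v$
and $n$, the following has probability at least $1-e^{-n}$: every connected set
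of size $n$ containing $v$ is touched by at most $\ep n$ edges with
$\tau_e\notin[\gamma,1/\gamma]$.
\end{lem}

\begin{proof}
The complement has probability at most
$\kappa^n2^{\Delta n}P(\tau_e\notin[\gamma,1/\gamma])^{\ep n}$.
\end{proof}

An {\it enlargement} is a rule $\Phi$, depending on the system, that assigns to
each non-empty connected set $A$ a connected set $\Phi(A)\supset A$. It is
{\it tame} if there are $C,\alpha>0$, depending only on $\Delta$, $p_r$, $F$ and
the rule, such that
\[
P(|\Phi(A)|\ge n)\le e^{C|A|-\alpha n}
\]
for all deterministic $A$ and all $n$. It suffices to have an exponential bound
on $P(|\Phi(A)|=n)$ when $n/|A|$ exceeds a constant. The rule
$A\mapsto\overline A$ is tame.

\begin{lem}\label{tame}
(i) A composition of two tame enlargements is tame.

(ii) For fixed $r$, the rule $A\mapsto\{x:d_\tau(A,x)\le r\}$ is tame.
\end{lem}

\begin{proof}
(i) Let $\Phi$ and $\Psi$ be tame with constants $C,\alpha$, and put
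$\sigma=\alpha/(2C+2\log\kappa)$. Fix $v\in A$. A union bound over the possible
values of $\Psi(A)$, which are connected and contain $v$, gives
\[
P(|\Phi(\Psi(A))|\ge n)\le e^{C|A|-\alpha\sigma n}
+\sum_{j\le\sigma n}\kappa^je^{Cj-\alpha n}
\le e^{C|A|-\alpha\sigma n}+2e^{-\alpha n/2}.
\]
No independence between $\Phi$ and $\Psi$ is used.

(ii) Let $\gamma=\gamma(1/2)$, and let $\Phi(A)$ be the set reached from $A$
along edges with $\tau_e<\gamma$. If $|\Phi(A)|=n>2|A|$, more than $n/2$ such
edges touch $\Phi(A)$. So $\Phi$ is tame by Lemma \ref{extreme}. A path of
passage time at most $r$ has at most $r/\gamma$ other edges. The set in
question is therefore contained in the $(\lfloor r/\gamma\rfloor+1)$-fold
iterate of $A\mapsto\overline{\Phi(A)}$.
\end{proof}

\section{Proofs for bounded times}

Given $\delta>0$, call an edge {\it marked} at time $t$ if
$\ell_t(e)<\tau_e\le\ell_t(e)+\delta$. Only marked edges can open during
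$(t,t+\delta]$. Let $\Gamma_t(A)$ be the set of vertices reached from $A$ along
edges that, at time $t$, are marked or belong to a green cluster.

\begin{prop}\label{early}
For every $T<\infty$ there are $\theta,\delta_0>0$, depending only on $\Delta$,
$p_r$, $F$ and $T$, such that for all $\delta\le\delta_0$, $t\in[0,T]$ and $A$,
\[
E\exp\big(\theta|\Gamma_t(A)|/4\big)\le2^{|A|}.
\]
\end{prop}

The idea is easiest to see when $p_w=0$. A green cluster is then a Bernoulli
percolation cluster without red vertices, so each of its vertices costs a
factor $1-p_r$. With white vertices this comparison fails, because a vertex
that turns green late has had little time to open its edges. We restart the
comparison at an intermediate time $s$. Each vertex that turns green after $s$
still costs a factor at most $1-p_r$. The error that it causes is small if it
turns green soon after $s$. An average over $s$, with a rapidly increasing
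weight, makes the cost exceed the error for every vertex at once.

\subsection{Comparison with percolation from an intermediate time}

Fix $T$ and $t\in[0,T]$. Put $Q=-\log(1-F)$, and for $r\ge0$ let
\[
\omega(r)=\sup\{Q(u')-Q(u):0\le u\le u'\le T+1,\ u'-u\le r\}.
\]
Then $\omega$ is bounded and non-decreasing, and $\omega(r)\to\omega(0)=0$ as
$r\to0$. In the exponential case $\omega(r)\le r$. We write $s_+=\max(s,0)$.

In this subsection $\xi$ is a deterministic set of edges, and $I$ is the union
of $A$ and the set of end-vertices of $\xi$. Let $B$ be the set reached from
$A$ along edges of $\xi$ and edges of green clusters at time $t$. Let $S$ be
the set of vertices of $B$ that are green at time $t$. Then $S$ is a union of
green clusters and $B\setminus S\subset I$. For $s\le t$ define
\[
X_s=\sum_{x\in S:\ g(x)>s}\big(p_r-\Delta\,\omega(g(x)-s)\big).
\]

\begin{lem}\label{key}
For every $s\in(-\infty,t]$ we have $E\big[2^{-|B\cap I|}e^{X_s}\big]\le1$.
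\end{lem}

\begin{proof}
Let
\[
\eta=\{e:\tau_e\le\ell_s(e)+t-s_+\}.
\]
This set contains every edge that is open at time $t$. By (M), given $\calF_s$
it is an independent bond percolation, independent of the initial colours.

Fix a possible value $(B_0,S_0)$ of $(B,S)$ and consider two events:
\begin{itemize}
\item[$E_1$:] every vertex of $B_0$ is reached from $A$ along edges of $\xi$
and edges of $\eta$ inside $S_0$;
\item[$E_2$:] no edge leaving $S_0$ belongs to $\eta$.
\end{itemize}
They are independent given $\calF_s$. We first prove that
\begin{equation}\label{compare}
E\big[e^{X_s}\mathbf 1_{\{(B,S)=(B_0,S_0)\}}\mid\calF_s\big]
\le P(E_1\cap E_2\mid\calF_s).
\end{equation}
We may assume that all edges leaving $S_0$ are closed at time $s$, since
otherwise the left side vanishes. Let $b$ be the number of vertices of $S_0$
that are blank at time $s$, and let $E_3$ be the event that none of these is
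initially red. For $x\in S_0$, let $g_0(x)$ be the minimum of $t$ and the value
of $g(x)$ in the system induced on $S_0$. It is a function of the initial
colours in $S_0$ and of the $\tau_e$ inside $S_0$.

Suppose that $(B,S)=(B_0,S_0)$. Then $E_1$ and $E_3$ occur. All edges leaving
$S_0$ are closed at time $t$, so $g=g_0$ on $S_0$ by Lemma \ref{det}(i). The
vertices of $S_0$ with $g(x)>s$ are exactly the $b$ blank ones. Finally, each
$x\in S_0$ is green throughout $[g_0(x),t]$, so the following event occurs:
\begin{itemize}
\item[$E_2'$:] $\tau_e>\ell_s(e)+t-\max(g_0(x),s_+)$ for every $x\in S_0$ and
every edge $e$ leaving $S_0$ at $x$.
\end{itemize}
Thus the random variable on the left of \eqref{compare} is at most
\begin{equation}\label{bound}
e^{p_rb}\,\mathbf 1_{E_1}\mathbf 1_{E_3}\mathbf 1_{E_2'}
\prod_{x\in S_0}e^{-\Delta\omega((g_0(x)-s)_+)} .
\end{equation}

Condition on $\calF_s$, on all initial colours and on the $\tau_e$ inside
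$S_0$. This fixes everything in \eqref{bound} except $E_2'$. Let $e$ leave
$S_0$ at $x$, and put $u=\max(g_0(x),s_+)$. By (M), the conditional probability
of the requirement on $e$ in $E_2'$, divided by that of $\{e\notin\eta\}$, is
\[
\exp\big(Q(\ell_s(e)+t-s_+)-Q(\ell_s(e)+t-u)\big)\le e^{\omega((g_0(x)-s)_+)}.
\]
These edges are conditionally independent, and each $x$ has at most $\Delta$ of
them. So the conditional expectation of \eqref{bound} is at most
$e^{p_rb}\mathbf 1_{E_1}\mathbf 1_{E_3}P(E_2\mid\calF_s)$. By (M) again,
\[
P(E_1\cap E_3\mid\calF_s)\le(1-p_r)^bP(E_1\mid\calF_s).
\]
Since $e^{p_r}(1-p_r)\le1$, this proves \eqref{compare}.

It remains to sum over $(B_0,S_0)$. Let $N$ be a uniformly chosen subset of
$I$, independent of everything else. Let $B^N$ be the set reached from $A$
along edges of $\xi$ and edges of $\eta$ that do not touch $N$. No edge of
$\xi$ leaves $B_0$. Hence, if $E_1\cap E_2$ occurs and
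$N\cap B_0=B_0\setminus S_0$, then $B^N=B_0$. Since $B_0\setminus S_0\subset I$,
\[
2^{-|B_0\cap I|}P(E_1\cap E_2)\le P(B^N=B_0,\ N\cap B_0=B_0\setminus S_0).
\]
The events on the right are disjoint for distinct pairs $(B_0,S_0)$. Together
with \eqref{compare}, this proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{early}}

Choose $a>0$ so large that
$\Delta\int_0^\infty\omega(r)\,ae^{-ar}\,dr\le p_r/2$, and put
\[
\theta=\tfrac12p_re^{-aT}.
\]
(In the exponential case $a=2\Delta/p_r$ will do.) Average $X_s$ against the
probability density $ae^{-a(t-s)}$ on $(-\infty,t]$. The substitution
$r=g(x)-s$ gives
\[
\int_{-\infty}^tX_s\,ae^{-a(t-s)}\,ds
=\sum_{x\in S}e^{-a(t-g(x))}
\Big(p_r-\Delta\int_0^\infty\omega(r)\,ae^{-ar}\,dr\Big)\ge\theta|S|.
\]
By Jensen's inequality and Lemma \ref{key},
$E[2^{-|B\cap I|}e^{\theta|S|}]\le1$. Let $k$ be the number of edges of $\xi$
touching $B$. We have $|B|\le|S|+|B\cap I|$, $|B\cap I|\le|A|+2k$ and
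$e^\theta\le2$. Therefore
\begin{equation}\label{first}
E\big[16^{-k}e^{\theta|B|}\big]\le4^{|A|}.
\end{equation}

Now let $\xi$ be a Bernoulli bond percolation with parameter
$q=\theta/(30\Delta)$, independent of the system. Averaging over $\xi$
preserves \eqref{first}. Given the system, explore $B$ from $A$, revealing one
at a time whether the edges that touch it belong to $\xi$. The number $j$ of
edges revealed is at most $\Delta|B|$. Optional stopping gives
$E[16^k(1+15q)^{-j}]=1$, and so
\begin{equation}\label{second}
E\big[16^{k}e^{-\theta|B|/2}\big]\le1.
\end{equation}
By \eqref{first}, \eqref{second} and the Cauchy--Schwarz inequality,
$Ee^{\theta|B|/4}\le2^{|A|}$.

Finally, choose $\delta_0\le1$ with $\omega(\delta_0)\le q$. Given $\calF_t$,
which fixes the green clusters at time $t$, the closed edges are marked
independently, each with probability at most $1-e^{-\omega(\delta)}\le q$.
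Hence $|\Gamma_t(A)|$ is stochastically dominated by $|B|$. \qed

\section{Proofs for late times}

The constant $\theta$ deteriorates as $T$ grows, so large times need another
argument. By Lemma \ref{det}(ii), late growth requires large balls of the
metric $d_\tau$ that contain no red vertex. We show that such balls do not
percolate.

\subsection{A set that contains all late growth}

Fix $T>0$. Let $\phi(y)$ be the $d_\tau$-distance from $y$ to the set of
initially red vertices, possibly infinite. Call $y$ a {\it centre} if
$\phi(y)>T/2$ or if $y$ touches an edge with $\tau_e>T/2$. Define
\[
h(x)=\max_{y\text{ a centre}}\big(\min(\phi(y),T)-d_\tau(x,y)\big)_+,
\qquad L=\{x:h(x)>0\},
\]
with $h=0$ if there is no centre. Then $|h(x)-h(y)|\le d_\tau(x,y)$. Also
$h\le\phi$, so $L$ contains no initially red vertex.

\begin{lem}\label{confine}
Let $x\notin L$. Consider any evolution of any system, finite or not, that
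agrees with the given one on $\{y:d_\tau(x,y)\le2T\}$. In this evolution $x$ is
not green at any time $t\ge T$.
\end{lem}

\begin{proof}
Suppose that $x$ is green at time $t\ge T$. In this proof $g$ refers to the
evolution in the statement, while $\phi$, $d_\tau$ and $h$ refer to the given
finite system. Starting from $x_0=x$, apply Lemma \ref{det}(iii) repeatedly to
get $x_1,x_2,\dots$, stopping if an initially green vertex is reached. The path
$x_0,\dots,x_i$ has passage time $l_i=g(x)-g(x_i)$, which is strictly
increasing in $i$. As long as $l_i<T$, the path stays in the finite set where
the systems agree. So there is a last $i$ with $l_i<T$. Put $y=x_i$.

Any path from $y$ of passage time at most $T$ also stays in that set. By Lemma
\ref{det}(ii),
\[
\phi(y)>\min(T,\,t-g(y))\ge l_i .
\]
If $y$ is initially green, this gives $\phi(y)>T$. Otherwise $l_{i+1}\ge T$, so
either $\phi(y)>l_i\ge T/2$ or $\tau_{x_ix_{i+1}}>T/2$. In all cases $y$ is a
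centre. Since $\min(\phi(y),T)>l_i\ge d_\tau(x,y)$, we get $x\in L$, a
contradiction.
\end{proof}

Let $\Lambda(A)$ be the set reached from $A$ along edges that touch $L$.

\begin{prop}\label{late}
There is $T$, depending only on $\Delta$, $p_r$ and $F$, for which $\Lambda$ is
tame.
\end{prop}

\subsection{Proof of Proposition \ref{late}}

We show that if $\Lambda(A)$ has $n$ vertices, then a positive fraction of it
is almost free of red and belongs to a short list of sets that depends only on
the $\tau_e$.

Choose $\ep>0$ so small that $\beta=9\Delta\ep$ is less than $1$ and satisfies
\begin{equation}\label{beta}
(1-\beta)^{-2}\beta^{-2\beta}2^{\beta}\le\exp\Big(\frac{p_r}{4(\Delta+1)}\Big).
\end{equation}
With $\gamma(\cdot)$ as in Lemma \ref{extreme}, put
\[
\gamma=\gamma(\ep),\quad M=\frac{\Delta}{\gamma\ep},\quad
\ep'=\frac{\ep}{2+M/\gamma},\quad\gamma'=\gamma(\ep'),\quad
T=2M+\frac{2}{\gamma'\ep'} .
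\]
Fix $v\in A$ and $n\ge|A|/\ep$, and write $\Lambda=\Lambda(A)$. In Steps 1--3
we assume that $|\Lambda|=n$, and that the event of Lemma \ref{extreme} occurs
for both $\ep$ and $\ep'$. Note that all neighbours of $\Lambda\cap L$ lie in
$\Lambda$.

If $x\in\Lambda\cap L$ has a neighbour $x'$ with $h(x')=h(x)+\tau_{xx'}$,
choose one and call it the {\it parent} of $x$. Otherwise call $x$ a
{\it root}. For a root, the maximum defining $h(x)$ is attained at $y=x$, since
otherwise the next vertex on a geodesic to $y$ would be a parent. So a root has
$h(x)>T/2$ or touches an edge with $\tau_e>T/2$. Each vertex of
$\Lambda\setminus(L\cup A)$ has a neighbour in $L$; choose one as its parent.
In all cases $h$ increases strictly from a vertex to its parent.

\smallskip\noindent{\it Step 1: a level set with small boundary.}
For $z\in(0,M)$ let $K_z=\{x\in\Lambda:h(x)>z\}$. An edge $e$ that leaves $K_z$
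is inside $\Lambda$, and $z$ lies between the values of $h$ at its ends. For a
given $e$, this happens for a set of $z$ of measure at most $\tau_e$. So for
some $z$, at most $\Delta n/(\gamma M)=\ep n$ edges with $\tau_e\le1/\gamma$
leave $K_z$. Fix this $z$ and put $K=K_z$. Adding the edges with
$\tau_e>1/\gamma$, we get
\begin{equation}\label{core}
|\partial K|\le2\ep n .
\end{equation}

\smallskip\noindent{\it Step 2: making it connected.}
Let $W_0$ be the union of $K$, $A$ and the set of roots. A root outside $K$ has
$h<T/2$, so it touches an edge with $\tau_e>T/2>1/\gamma'$. There are at most
$2\ep'n\le\ep n$ such roots.

Let $m$ be the number of connected components of $W_0$ other than the one
containing $A$. Each such component $Z$ contains a root, because the parent of
a vertex of $K$ is in $K$. Suppose that no edge with $\tau_e>1/\gamma'$ touches
$Z$. Then this root has $h>T/2$. Follow a self-avoiding path in $\Lambda$ from
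the root towards $A$, up to its first vertex outside $Z$. That vertex is not in
$K$, so it has $h\le M$. The path thus has passage time at least
$T/2-M=1/(\gamma'\ep')$, and hence $|Z|\ge1/\ep'$. An edge touches at most one
component, so
\[
m\le2\ep'n .
\]

For $x\in\Lambda$, follow parents from $x$ until $W_0$ is reached. The vertices
visited before that form the {\it chain} of $x$; it is empty if $x\in W_0$. On
a chain $h\le M$. So the edges from the vertices of a chain to their parents,
apart from the first and the last, have total passage time at most $M$.
Consequently, all but at most $2+M/\gamma$ vertices of a chain are joined to
their parents by edges with $\tau_e<\gamma$.

Divide $\Lambda$ into $m+1$ classes, according to the component of $W_0$ that
is reached by following parents. As $\Lambda$ is connected, there are $m$ edges
that link these classes in a tree. Add to $W_0$ the chains of their
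end-vertices, and call the resulting connected set $W$. Distinct vertices have
distinct edges to their parents, so at most
$\ep n+2m(2+M/\gamma)\le5\ep n$ vertices have been added. With \eqref{core},
\begin{equation}\label{skeleton}
|W\setminus K|\le7\ep n\le\beta n,\qquad
|\partial W|\le2\ep n+7\Delta\ep n\le\beta n .
\end{equation}

\smallskip\noindent{\it Step 3: adding balls.}
For $x\in\partial W$ put $\rho_x=h(x)$ if $x\in\Lambda$, and $\rho_x=0$
otherwise. Let
\begin{equation}\label{J}
J=W\cup\bigcup_{x\in\partial W}\{y:d_\tau(x,y)<\rho_x\}.
\end{equation}
Each of these balls is contained in $\Lambda\cap L$. So $J\subset\Lambda$, and
the initially red vertices of $J$ lie in $W\setminus K$. By \eqref{skeleton}
there are at most $\beta n$ of them.

Conversely, let $y\in(\Lambda\cap L)\setminus W$. Follow parents from $y$, and
let $x$ be the last vertex before $W$ is reached. Then $x\in\partial W$ and
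$d_\tau(x,y)\le h(x)-h(y)<\rho_x$, so $y\in J$. Thus $J$ contains
$A\cup(\Lambda\cap L)$. Every other vertex of $\Lambda$ has a neighbour in
$\Lambda\cap L$. Hence
\[
n/(\Delta+1)\le|J|\le n .
\]

\smallskip\noindent{\it Step 4: counting.}
Let $\calJ$ be the family of all sets of the form \eqref{J} with size between
$n/(\Delta+1)$ and $n$, where now $W$ is any connected set with $v\in W$ and
$|\partial W|\le\beta n$, and the radii $\rho_x\ge0$ are arbitrary. This family
depends on the $\tau_e$ but not on the colours.

By \eqref{count} there are at most $(1-\beta)^{-n}\beta^{-\beta n}$ choices for
$W$. Given $W$, add the $b=|\partial W|$ balls one at a time, in a fixed order.
Balls around the same vertex are nested, so each partial union is determined by
the previous one and by its own cardinality. Thus $J$ is determined by a
non-decreasing sequence of $b$ integers in $[0,n]$. The number of these is
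\[
\binom{n+b}{b}\le(1-\beta)^{-n}\beta^{-b}\le(1-\beta)^{-n}\beta^{-\beta n}.
\]
So $|\calJ|\le(1-\beta)^{-2n}\beta^{-2\beta n}$.

Given the $\tau_e$, a fixed $J\in\calJ$ has at most $\beta n$ initially red
vertices with probability at most
\[
2^{\beta n}(1-p_r/2)^{|J|}\le2^{\beta n}\exp\Big(-\frac{p_rn}{2(\Delta+1)}\Big).
\]
A union bound, \eqref{beta} and Steps 1--3 now give, for all $n\ge|A|/\ep$,
\[
P(|\Lambda(A)|=n)\le2e^{-n}+\exp\Big(-\frac{p_rn}{4(\Delta+1)}\Big).
\]
Hence $\Lambda$ is tame. \qed

\section{Proof of Theorem \ref{main}}

We cut $[0,T]$ into short intervals, as in Harris' construction of particle
systems \cite{H}, and treat $[T,\infty)$ as one further interval.

\subsection{Finite graphs}

\begin{prop}\label{finite}
There are $C,\alpha>0$, depending only on $\Delta$, $p_r$ and $F$, such that on
every finite graph with degrees at most $\Delta$, each vertex $v$ is determined
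by a random connected set $H$, and
\[
P(|H|\ge n)+P(|\calC(v)|\ge n)\le Ce^{-\alpha n}\qquad\text{for all }n.
\]
\end{prop}

\begin{proof}
Take $T$ from Proposition \ref{late}, and then an integer $m$ with
$\delta=T/m\le\delta_0$, where $\delta_0$ is as in Proposition \ref{early}. Put
$t_k=k\delta$ for $0\le k\le m$, and $t_{m+1}=\infty$. Let
$\Phi_k=\Gamma_{t_k}$ for $k<m$, and $\Phi_m=\Lambda$. All these enlargements
are tame.

Call an edge {\it $k$-usable} if it is one of the edges along which $\Phi_k$
spreads. Every edge of a green cluster at time $t_k$ is $k$-usable, and so is
every edge that opens during $(t_k,t_{k+1}]$. For $k<m$ this holds by
definition, and for $k=m$ by Lemma \ref{confine}. Define
\[
A_{m+1}=\{v\},\qquad A_k=\Phi_k\big(\overline{A_{k+1}}\big)\quad(k=m,\dots,0),
\]
and
\[
H=\{x:d_\tau(\overline{A_0},x)\le2T\},\qquad
H'=\Phi_m\circ\dots\circ\Phi_0(A_0).
\]
By Lemma \ref{tame}, $|H|$ and $|H'|$ have exponential tails with the required
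uniformity. It remains to show that $H$ determines $v$, and that
$\calC(v)\subset H'$ almost surely.

\smallskip\noindent{\it $H$ determines $v$.}
Take any evolution of a second system that agrees with the given one on $H$. We
show by induction on $k$ that the vertices of $A_k$ have the same histories in
both evolutions at all finite times up to $t_k$. The case $k=0$ is clear, and
the case $k=m+1$ is our claim.

Assume the statement for $k$, and let $e$ be an edge leaving $A_k$. It is not
$k$-usable. If $e$ is open at time $t_k$, its end-vertices are therefore red at
that time, in both evolutions. If $e$ is closed at time $t_k$, it stays closed
up to time $t_{k+1}$ in both evolutions. For $k<m$ the reason is that $e$ is
not marked. For $k=m$, both end-vertices of $e$ lie in
$\overline{A_0}\setminus L$, so by Lemma \ref{confine} neither is green from
time $T$ on. We can thus apply Lemma \ref{det}(i) to $A_k$ in both evolutions.
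All edges touching $A_{k+1}$ are inside $A_k$, so the statement for $k+1$
follows.

\smallskip\noindent{\it $\calC(v)$ is contained in $H'$.}
If $\calC(v)$ has no initially red vertex, all its edges are $m$-usable, and
$\calC(v)\subset A_m\subset H'$. Otherwise, almost surely, it has exactly one,
say $w$. Let $R_k$ be the open cluster of $w$ at time $t_k$, so that
$R_0=\{w\}$ and $R_{m+1}=\calC(v)$.

Join $x\in R_{k+1}$ to $R_k$ by a path that is open at time $t_{k+1}$, stopped
on first reaching $R_k$. Only its last vertex is red at time $t_k$. So each of
its edges either belongs to a green cluster at time $t_k$ or opens during
$(t_k,t_{k+1}]$, and is $k$-usable. This has two consequences. First, if
$A_{k+1}$ meets $R_{k+1}$, then $A_k$ meets $R_k$. By downward induction,
$w\in A_0$. Second, $R_{k+1}\subset\Phi_k(R_k)$. By upward induction,
$\calC(v)\subset H'$.
\end{proof}

\subsection{Infinite graphs}

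Now let $G$ be as in Theorem \ref{main}. Apply Proposition \ref{finite} to the
system induced on the ball of graph radius $n$ around $v$. If $|H|\le n$, then
$H$ lies within distance $n-1$ of $v$. The systems on the ball and on $G$ then
agree on $H$, so $H$ determines $v$ for the system on $G$. This proves (c).

In particular, almost surely every vertex has a finite determining set. Let
$G_1\subset G_2\subset\cdots$ be finite induced subgraphs exhausting $G$. The
history of each vertex in $G_j$ is then the same for all large $j$, and this
defines limiting histories on $G$. If the limiting cluster $\calC(v)$ has at
least $n$ vertices, so does the cluster of $v$ in $G_j$ for all large $j$.
Fatou's lemma and Proposition \ref{finite} give
$P(|\calC(v)|\ge n)\le Ce^{-\alpha n}$.

So all limiting clusters are finite. Each of them, with the histories of its
vertices, coincides with a cluster in $G_j$ for large $j$. The limiting
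histories therefore obey the rules of Subsection 1.3 and form an evolution on
$G$, in which each red cluster has exactly one initially red vertex. Any
evolution on $G$ gives $v$ the same history as $G_j$ does, as soon as $G_j$
contains a determining set for $v$ and its boundary. This proves uniqueness,
and with it (b).

Finally, if $v$ stayed green for ever, every edge touching $\calC(v)$ would
open. This is impossible, since $\calC(v)$ is finite and $G$ is infinite and
connected. The proof of (a) is complete. \qed

\medskip\noindent{\bf Remark.}
Under \eqref{old}, the theorem of \cite{BPSV} holds for every continuous law of
the $\tau_e$. Our proof needs $F(u)<1$ in order that $\omega$ be finite, so it
does not cover laws with bounded support. It also leaves open the continuum
model of growing balls proposed in \cite[Subsection 1.4]{BPSV}. We have not
tried to optimize the dependence of $\alpha$ on $p_r$.

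\end{document}
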